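\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lzero}{\mathbb{L}_0}
\newcommand{\Xzero}{\mathbb{X}_0}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\upharpoonright}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carroy, Miller, Schrittesser, and Vidny\'anszky that an analytic graph has no Borel two-coloring exactly when it receives a continuous homomorphism from the graph $\Lzero$. After passing to a closed graph and deleting one two-colorable set, we obtain the homomorphism directly, by repeatedly perturbing a finite subgraph. The only tools are Lusin's separation theorem and the Baire category theorem.
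\end{abstract}

\title{The $\Lzero$ dichotomy via finite perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many dichotomies of descriptive set theory are, at heart, statements about definable colorings of graphs. Accounts of the subject can be found in \cite{KM,Miller}.

A \emph{graph} on a set $X$ is a symmetric irreflexive relation $G \subseteq X^2$. A \emph{homomorphism} between graphs is a map on vertices that sends edges to edges, and a \emph{coloring} is a map that takes different values at the two ends of each edge. For graphs on topological spaces, $\chi_B(G) \le 2$ means that $G$ has a Borel coloring with values in $2=\{0,1\}$, and $G \le_c G'$ means that there is a continuous homomorphism from $G$ to $G'$.

Kechris, Solecki, and Todor\v{c}evi\'c \cite{KST} showed that a single graph $\Gzero$ is the only obstruction to coloring an analytic graph with countably many colors in a Borel way. By work of Todor\v{c}evi\'c and Vidny\'anszky \cite{TV}, there is no such obstruction for any fixed finite number of colors greater than two. For two colors, Carroy, Miller, Schrittesser, and Vidny\'anszky found one:

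\begin{theorem}[{\cite[Theorem 1.1]{CMSV}}]\label{t:intro}
Let $G$ be an analytic graph on a Polish space. Then either $\chi_B(G) \le 2$ or $\Lzero \le_c G$, but not both.
\end{theorem}

The graph $\Lzero$ is a limit of finite paths $P_n$, where $P_0$ is an edge and $P_{n+1}$ consists of two copies of $P_n$ linked by a path of length $2n+3$. The precise definition is recalled in \S\ref{s:prelim}.

The proof in \cite{CMSV} has two halves. A transfinite analysis of finite approximations gives a homomorphism to $G$ from a variant $\mathbb{L}_c$ of $\Lzero$, whose linking paths have lengths depending on $G$. A second construction, based on large gaps, maps $\Lzero$ to $\mathbb{L}_c$. Matos-Wiederhold \cite{MW} recently shortened the first half by adapting Bernshteyn's proof of the $\Gzero$ dichotomy \cite{Bernshteyn}. That argument uses a $\sigma$-ideal of sets of homomorphisms, and shows with the First Reflection Theorem that largeness survives each doubling step. It quotes the second half, as well as the basic two-coloring lemma, from \cite{CMSV}.

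Our purpose is to give a simpler proof of the whole theorem, including its extension to Hausdorff spaces \cite[Theorem 4.4]{CMSV}. It rests on three observations. First, $G$ may be assumed closed, so that no witnesses for edges need be carried along. Second, after one deletion of a two-colorable set, \emph{every} finite connected subgraph has two arbitrarily small perturbations that are joined by odd walks. The recursion therefore deals with one finite subgraph at a time, and there is no derivative to iterate and no largeness to preserve. Third, alternating between the two perturbations maps $\Lzero$ itself to $G$, so no intermediate graph $\mathbb{L}_c$ is needed.

Several ingredients are borrowed. Claims \ref{c:basic}(2) and \ref{c:even} are from \cite[Claims 2.2 and 3.3]{CMSV}, and we include essentially the original proofs. The idea of waiting until the linking paths are long, and then using a second copy to correct parity, comes from \cite[Lemma 4.3]{CMSV}. Our use of a $\sigma$-ideal is in the spirit of \cite{Bernshteyn,MW}, and the deletion is modeled on the usual definition of the support of a measure. The reduction to closed graphs uses the classical line digraph (see, e.g., \cite{HE}).

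In \S\ref{s:prelim}, we define $\Lzero$ and reduce the problem to closed graphs. The perturbations are found in \S\ref{s:perturb}, and the homomorphism is built in \S\ref{s:bridges}. We end with a question in \S\ref{s:problems}.

\section{Preliminaries and basic facts}\label{s:prelim}

A subset of a Hausdorff space is \emph{analytic} if it is empty or a continuous image of $\N^\N$. We use the standard closure properties of analytic subsets of Polish spaces \cite[\S14]{Kechris}. We also use \emph{Lusin's separation theorem}: if $A$ and $A'$ are disjoint analytic subsets of a Hausdorff space, then some Borel set contains $A$ and misses $A'$ (see \cite[Theorem 14.7]{Kechris} for Polish spaces and \cite[\S6.6]{Bogachev} in general).

A \emph{walk} of length $\ell$ in a graph $G$ is a sequence $(x_0,\dots,x_\ell)$ of vertices, not necessarily distinct, in which consecutive terms are adjacent. It is \emph{odd} or \emph{even} according to the parity of $\ell$. Let $[A]$ be the set of vertices reachable by a walk from $A$, and call $A$ \emph{invariant} if $[A]=A$. We write $G \res F$ for the graph $G \cap F^2$ on $F$, and call $F$ \emph{connected} if this graph is connected.

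\medskip
\noindent\textit{Definition of $\Lzero$.} We follow \cite[\S2]{CMSV}, up to notation. Set $c(0)=1$ and $c(m)=2m-1$ for $m>0$, and let
\begin{align*}
X_n &= \{(m,i,t) \mid m \le n,\ i \le c(m),\ t \in 2^{n-m}\},\\
\Xzero &= \{(m,i,r) \in \N \times \N \times 2^\N \mid i \le c(m)\}.
\end{align*}
For $v=(m,i,t)$ and a finite or infinite binary sequence $u$, put $v \cat u=(m,i,t \cat u)$. Let $s_0=(0,1,\emptyset)$ and $s_n=(0,0,0^{n-1} \cat 1)$ for $n>0$. The path $P_0$ is the single edge on $X_0$. The path $P_{n+1}$ on $X_{n+1}$ is the union of the two copies of $P_n$ given by $v \mapsto v \cat 0$ and $v \mapsto v \cat 1$ with the \emph{bridge}
\[
s_n \cat 0,\ (n+1,0,\emptyset),\ \dots,\ (n+1,c(n+1),\emptyset),\ s_n \cat 1,
\]
whose length is $2n+3$. For $n \ge m$, let $\pi_n(m,i,r)=(m,i,r \res (n-m))$. Points $x,y \in \Xzero$ are adjacent in $\Lzero$ if $(\pi_n(x),\pi_n(y)) \in P_n$ for all sufficiently large $n$ (equivalently, for all $n$ at which both projections are defined).

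\medskip
\noindent\textit{Basic observations.} We need two properties of this construction.

\begin{claim}\label{c:basic}\leavevmode
\begin{enumerate}
\item Let $n<n'$. Then $P_{n'}$ is obtained from the disjoint copies $v \mapsto v \cat t$ of $P_n$, for $t \in 2^{n'-n}$, by adding paths whose interiors are disjoint from these copies and from each other. Each added path, which we also call a bridge, has odd length at least $2n+3$. Its ends are $v \cat t$ and $v \cat t'$, for some $v \in X_n$ and some $t,t'$ that differ in exactly one coordinate.
\item The graph $\Lzero$ has no Borel two-coloring.
\end{enumerate}
\end{claim}

\begin{proof}
Part (1) follows by induction on $n'$, since for every $j \ge n$ the vertex $s_j$ has the form $v \cat u$ with $v \in X_n$.

For (2), suppose that $\kappa$ is a Borel two-coloring. By Baire category, there is a vertex $v=(0,0,t)$ of some $P_n$ such that $r \mapsto \kappa(v \cat r)$ is constant on a comeager subset of $2^\N$. Hence $\kappa(v \cat 0 \cat r)=\kappa(v \cat 1 \cat r)$ for some $r$. The two copies of a walk from $v$ to $s_n$, together with the bridge, form an odd walk from $v \cat 0$ to $v \cat 1$ in $P_{n+1}$. Appending $r$ gives an odd walk in $\Lzero$ whose ends have the same color, which is impossible.
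\end{proof}

The next claim allows us to work with closed graphs.

\begin{claim}\label{c:closed}
Let $G$ be an analytic graph on a Hausdorff space with $\chi_B(G)>2$. Then there is a closed graph $G'$ on $\N^\N$ such that $G' \le_c G$ and $\chi_B(G')>2$.
\end{claim}

\begin{proof}
Fix a continuous surjection $\alpha \mapsto (f(\alpha),g(\alpha))$ from $\N^\N$ onto $G$, and let
\[
G'=\{(\alpha,\beta) \mid g(\alpha)=f(\beta) \text{ or } g(\beta)=f(\alpha)\}.
\]
This is a closed graph, and $f$ is a continuous homomorphism from $G'$ to $G$.

Suppose that $\kappa$ is a Borel two-coloring of $G'$. For each $\alpha$, pick $\bar\alpha$ with $(f(\bar\alpha),g(\bar\alpha))=(g(\alpha),f(\alpha))$. Every $\beta$ with $f(\beta)=f(\alpha)$ is adjacent to $\bar\alpha$, so $\kappa(\alpha)$ depends only on $f(\alpha)$. Thus the analytic sets $f(\kappa^{-1}(0))$ and $f(\kappa^{-1}(1))$ are disjoint. Each edge of $G$ has the form $(f(\alpha),f(\bar\alpha))$, so it has one end in each of them. The indicator function of a Borel set separating them is then a two-coloring of $G$, a contradiction.
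\end{proof}

\section{Odd perturbations}\label{s:perturb}

In this section, $G$ is an analytic graph on a Polish space $X$, and $d$ is a compatible metric on $X$. Our goal is the following.

\begin{proposition}\label{p:perturb}
If $\chi_B(G)>2$, then there is an invariant set $Y \subseteq X$, containing an edge, with the following property. For every nonempty finite connected $F \subseteq Y$ and every $\varepsilon>0$, there are homomorphisms $h^0,h^1$ from $G \res F$ to $G \res Y$ such that, for all $x \in F$,
\begin{enumerate}
\item $d(h^0(x),x)<\varepsilon$ and $d(h^1(x),x)<\varepsilon$,
\item there is an odd walk from $h^0(x)$ to $h^1(x)$.
\end{enumerate}
\end{proposition}

Call a set \emph{small} if it is contained in an invariant Borel set $B$ with $\chi_B(G \res B) \le 2$. A countable union of small sets is small: color each point using the first of the witnessing sets that contains it.

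\begin{claim}\label{c:even}
If $A \subseteq X$ is analytic and no odd walk has both ends in $A$, then $A$ is small.
\end{claim}

\begin{proof}
Let $A_0$ and $A_1$ be the sets of points reachable from $A$ by even and by odd walks, respectively. They are analytic and disjoint, so some Borel set $C$ contains $A_0$ and misses $A_1$. Let $D$ be the union of the components of $G$ that contain an edge with both ends in $C$ or both ends outside $C$. Then $D$ is analytic and invariant. It misses $A$, as every edge within $[A]$ joins $A_0$ to $A_1$. By repeated separation, choose Borel sets $B_n$ missing $D$ such that $A \subseteq B_0$ and $[B_n] \subseteq B_{n+1}$. Their union $B$ is invariant and Borel, and the indicator function of $C$ is a two-coloring of $G \res B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:perturb}]
Fix a countable base for $X$. For each $m \in \N$, each graph $H$ on $\{0,\dots,m\}$, and each sequence $U=(U_0,\dots,U_m)$ of basic open sets, let
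\[
A_{H,U}=\{x_0 \mid (x_0,\dots,x_m) \in \textstyle\prod_{i \le m} U_i \text{ and } (x_i,x_j) \in G \text{ for all } (i,j) \in H\}.
\]
These sets are analytic, and there are countably many of them. Hence all the small ones lie in a single invariant Borel set $Z$ with $\chi_B(G \res Z) \le 2$. Let $Y=X \setminus Z$. This set is invariant, and it contains an edge because $\chi_B(G)>2$.

Given $F=\{x_0,\dots,x_m\}$ and $\varepsilon$, let $H=\{(i,j) \mid (x_i,x_j) \in G\}$, and choose basic open sets $U_i \ni x_i$ of diameter less than $\varepsilon$. The set $A_{H,U}$ contains $x_0 \notin Z$, so it is not small. As $Z$ is small, $A_{H,U} \setminus Z$ is not small either. By Claim \ref{c:even}, some odd walk $w$ has both ends in $A_{H,U} \setminus Z$. In other words, there are homomorphisms $h^0,h^1$ from $G \res F$ to $G$, each sending $x_i$ into $U_i$ for all $i \le m$, such that $w$ runs from $h^0(x_0) \in Y$ to $h^1(x_0) \in Y$.

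Condition (1) is clear. Both maps take values in $Y$, since $F$ is connected and $Y$ is invariant. For (2), take a walk from $x$ to $x_0$ within $F$. Follow its image under $h^0$, then $w$, and then its image under $h^1$ backwards.
\end{proof}

\section{Long bridges}\label{s:bridges}

We now use the perturbations to construct the homomorphism.

\begin{proposition}\label{p:closed}
If $G$ is a closed graph on a Polish space $X$ and $\chi_B(G)>2$, then $\Lzero \le_c G$.
\end{proposition}

\begin{proof}
Fix a compatible complete metric $d$ on $X$, and let $Y$ be as in Proposition \ref{p:perturb}. We first define finite connected sets $F_k \subseteq Y$. Let $F_0$ consist of the two ends of an edge in $Y$. Given $F_k$, take $h^0_k,h^1_k$ as in Proposition \ref{p:perturb} with $\varepsilon=2^{-k}$, and for each $x \in F_k$ fix an odd walk $w_k(x)$ from $h^0_k(x)$ to $h^1_k(x)$. Let $F_{k+1}$ be the set of all vertices of these walks. It is finite and contained in $Y$, and it is connected because each of the walks meets the connected set $h^0_k(F_k)$.

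Choose $n_0<n_1<\cdots$ such that every $w_k(x)$ has length at most $2n_k+3$. We define homomorphisms $\phi_k$ from $P_{n_k}$ to $G \res F_k$ by recursion. Let $\phi_0$ fold the path $P_{n_0}$ onto the edge $F_0$. Given $\phi_k$, define $\phi_{k+1}$ on the copies of $P_{n_k}$ in $P_{n_{k+1}}$ by
\begin{equation}\label{e:alternate}
\phi_{k+1}(v \cat t)=h_k^{\sigma(t)}(\phi_k(v)) \qquad (v \in X_{n_k},\ t \in 2^{n_{k+1}-n_k}),
\end{equation}
where $\sigma(t)$ is the sum of the entries of $t$ modulo $2$. This is a homomorphism on each copy. By Claim \ref{c:basic}(1), each bridge between the copies has ends $v \cat t$ and $v \cat t'$ with $\sigma(t) \ne \sigma(t')$, and \eqref{e:alternate} sends these to the two ends of $w_k(\phi_k(v))$. The bridge and the walk both have odd length, and the bridge is at least as long. So we can map the bridge along the walk, spending the even number of spare steps going back and forth on its last edge. This completes the definition of $\phi_{k+1}$.

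Finally, let $\psi_k=\phi_k \circ \pi_{n_k}$. On each clopen set $\{m\} \times \{i\} \times 2^\N \subseteq \Xzero$, the map $\psi_k$ is defined and locally constant as soon as $n_k \ge m$. For $x$ in this set, $\pi_{n_{k+1}}(x)$ then has the form $\pi_{n_k}(x) \cat t$, so \eqref{e:alternate} gives
\[
d(\psi_{k+1}(x),\psi_k(x))<2^{-k}.
\]
Hence the maps $\psi_k$ converge uniformly on each of these sets, and their limit $\psi \colon \Xzero \to X$ is continuous. If $(x,y) \in \Lzero$, then $(\psi_k(x),\psi_k(y)) \in G$ for all large $k$. As $G$ is closed, $(\psi(x),\psi(y)) \in G$.
\end{proof}

Theorem \ref{t:intro} is a special case of the following result.

\begin{theorem}\label{t:main}
Let $G$ be an analytic graph on a Hausdorff space. Then either $\chi_B(G) \le 2$ or $\Lzero \le_c G$, but not both.
\end{theorem}

\begin{proof}
If both held, composition would give a Borel two-coloring of $\Lzero$, contrary to Claim \ref{c:basic}(2). If $\chi_B(G)>2$, take $G'$ as in Claim \ref{c:closed}. Then $\Lzero \le_c G' \le_c G$ by Proposition \ref{p:closed}.
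\end{proof}

Applying the theorem to a triangle shows that $\Lzero$ has a continuous three-coloring, so its Borel chromatic number is exactly three. Note also that the particular lengths $2n+3$ play no role: the proof works for any odd lengths tending to infinity.

\section{Open problems}\label{s:problems}

The introduction of \cite{CMSV} announces a basis of size continuum, under \emph{injective} continuous homomorphisms, for the analytic graphs with no Borel two-coloring. Our argument gives up injectivity both in passing to a closed graph and in folding the bridges, so it leaves the following unanswered.

\begin{problem}
Is there a version of Proposition \ref{p:perturb} that yields a comparably short proof of the injective basis theorem?
\end{problem}

\begin{thebibliography}{10}

\bibitem{Bernshteyn}
A.~Bernshteyn, note on the $\Gzero$ dichotomy, 2024, as cited in \cite{MW}.

\bibitem{Bogachev}
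V.~I. Bogachev, \emph{Measure theory}, Vol.~II, Springer, 2007.

\bibitem{CMSV}
R.~Carroy, B.~D. Miller, D.~Schrittesser, and Z.~Vidny\'anszky, \emph{Minimal definable graphs of definable chromatic number at least three}, Forum Math. Sigma \textbf{9} (2021), e7. Numbering refers to arXiv:1906.08373.

\bibitem{HE}
C.~C. Harner and R.~C. Entringer, \emph{Arc colorings of digraphs}, J. Combin. Theory Ser. B \textbf{13} (1972), 219--225.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KM}
A.~S. Kechris and A.~S. Marks, \emph{Descriptive graph combinatorics}, preprint, 2020.

\bibitem{KST}
A.~S. Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{MW}
T.~Matos-Wiederhold, \emph{A concise proof of the $L_0$ dichotomy}, arXiv:2604.02589, 2026.

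\bibitem{Miller}
B.~D. Miller, \emph{The graph-theoretic approach to descriptive set theory}, Bull. Symb. Log. \textbf{18} (2012), 554--575.

\bibitem{TV}
S.~Todor\v{c}evi\'c and Z.~Vidny\'anszky, \emph{A complexity problem for Borel graphs}, Invent. Math. \textbf{226} (2021), 225--249.

\end{thebibliography}

\end{document}
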